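\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{prop}{PROPOSITION}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\eb}{\bar{\eta}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Blowup from Positivity of the Energy Tensor\\
in Relativistic Fluids and in\\ Spherically Symmetric Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A smooth disturbance of a compressible fluid at rest cannot spread faster
than sound. If the fluid behind the front is thrown outward hard enough,
the flow should therefore cease to be smooth. Sideris \cite{S85} turned
this into a proof for the classical Euler equations by following the total
radial momentum. Guo and Tahvildar-Zadeh \cite{GT} did the same for
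relativistic fluids and for spherically symmetric plasmas.

Their relativistic argument begins with a symmetric hyperbolic form of the
equations, from which the speed of the front is deduced. It then transports
the entropy along flow lines and uses convexity to compare the pressure with
the energy density at every point. This makes the radial momentum increase,
and together with the condition $p\le\rho$ leads to a Riccati inequality.
Pan and Smoller \cite{PS} observed that the matrices in \cite{GT} are not
symmetric away from equilibrium. They treated barotropic fluids, symmetrizing
by a convex entropy and again arriving at a Riccati inequality. Disconzi,
Hoang and Radosz \cite{DHR} extended the method to viscous fluids and to all
subluminal sound speeds. They work with a constant lower bound for the
pressure, as we shall, and conclude by a nonlinear differential inequality.

The proof below keeps the finite speed of the front, conservation of energy
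and the virial identity. Beyond these, all it uses about the solution is that
the energy tensor is a positive semidefinite matrix. Evaluating this matrix on
the gradients of $w(t)x^i$ and integrating once gives a \emph{linear} bound
on the initial radial momentum. No symmetrization, comparison of pressure with
density along the flow, sign of the radial momentum, or nonlinear differential
inequality is needed. The main theorem of \cite{GT} follows, without its two
entropy hypotheses and with a life-span bound that depends only on the
background sound speed. In Section 3 the same computation gives the plasma
blowup result of \cite{GT}, with an explicit threshold.

The individual tools are known. Freezing the coefficients at the background
is the device of Sideris \cite{S84}, also used in \cite{PS}. Positive
semidefiniteness of the energy tensor has been exploited systematically by
Serre \cite{Se18}, and for affine $w$ our quadratic form is the one in the
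pseudo-conformal identity of gas dynamics (see \cite{Se21}). Replacing a
differential inequality by a weight that vanishes at the final time is the
test function method of Mitidieri and Pohozaev \cite{MP}.

\section{Relativistic Perfect Fluids}

We work in Minkowski space, with coordinates $(t,\mb{x})$ and metric
$g=\diag(-1,1,1,1)$. Repeated indices are summed, Greek ones over
$0,\dots,3$ and Latin ones over $1,2,3$. The state of the fluid is
$U=(n,\mb{u},s)$, where $n$ is the number density, $s$ is the entropy per
particle, and $u=(\sqrt{1+|\mb{u}|^2},\mb{u})$ is the four-velocity. An
equation of state gives the energy density, pressure and sound speed:
\[
\rho=\rho(n,s)\ge0,\qquad p=n\rho_n-\rho\ge0,\qquad \eta^2=p_n/\rho_n .
\]
For $n>0$ the function $\rho$ is smooth, and $\rho_n,p_n>0$. (Vacuum may be
allowed if $\rho$ and $p$ are $C^1$ up to $n=0$, as they are for a polytropic
gas.) The equations of motion are
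\begin{equation}\label{eq:rf}
\left\{\begin{array}{rcl}
\p_\nu(nu^\nu)&=&0,\\
(\rho+p)u^\nu\p_\nu u^\mu+(g^{\mu\nu}+u^\mu u^\nu)\p_\nu p&=&0,\\
u^\nu\p_\nu s&=&0.
\end{array}\right.
\end{equation}
The first and third give $u^\nu\p_\nu\rho+(\rho+p)\p_\nu u^\nu=0$, so with the
second we have
\begin{equation}\label{eq:T}
\p_\nu T^{\mu\nu}=0,\qquad T^{\mu\nu}:=(\rho+p)u^\mu u^\nu+pg^{\mu\nu}.
\end{equation}
The data at $t=0$ are smooth and agree with a fluid at rest outside a ball,
whose radius is scaled to one as in \cite{GT}:
\begin{equation}\label{data}
U(0,\mb{x})=\bar U:=(\bar n,0,\bar s)\quad\mbox{for }|\mb{x}|\ge1,
\qquad \bar n,\bar s>0.
\end{equation}
A bar denotes evaluation at $\bar U$. We set
\[
R=R(t):=1+\eb t,\qquad B_t:=\{|\mb{x}|\le R(t)\},\qquad
b:=\tfrac{4\pi}{3}\bar\rho ,
\]
and let $U$ be a $C^1$ solution of \eqref{eq:rf}, \eqref{data} on
$[0,\tau]\times\RR^3$.

\begin{prop}\label{prop:dod}
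For $0\le t\le\tau$, we have $U(t,\cdot)=\bar U$ outside $B_t$.
\end{prop}

\begin{proof}
The system \eqref{eq:rf} has the form $A^\nu(U)\p_\nu U=0$, with $A^\nu$
continuous, and smooth near $\bar U$. On a compact subset of spacetime $U$
and $\p U$ are bounded, so there
\[
A^\nu(\bar U)\p_\nu U=\big(A^\nu(\bar U)-A^\nu(U)\big)\p_\nu U=O(|U-\bar U|).
\]
Put $q:=\bar p_n(n-\bar n)+\bar p_s(s-\bar s)$. The entries of the left side
are
\[
\p_tn+\bar n\dv\mb{u},\qquad (\bar\rho+\bar p)\p_t\mb{u}+\nabla q,
\qquad \p_ts .
\]
Let $\mb{z}:=(\bar\rho+\bar p)\eb\,\mb{u}$, so that $V:=(q,\mb{z},s-\bar s)$
is an invertible linear function of $U-\bar U$. Since
$\bar n\bar p_n=(\bar\rho+\bar p)\eb^2$, each of
\begin{equation}\label{acoustic}
\p_tq+\eb\dv\mb{z},\qquad \p_t\mb{z}+\eb\nabla q,\qquad \p_ts
\end{equation}
is $O(|V|)$. Hence $\p_t|V|^2+2\eb\dv(q\mb{z})\le C|V|^2$ on compact sets.

Given $t_0\le\tau$ and $|\mb{x}_0|>R(t_0)$, let $D_t$ be the ball with center
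$\mb{x}_0$ and radius $|\mb{x}_0|-R(t)$, and let $N(t):=\int_{D_t}|V|^2$. Then
$N(0)=0$, and for $t\le t_0$
\[
N'\le CN+\eb\int_{\p D_t}\big(2|q||\mb{z}|-|V|^2\big)\le CN .
\]
Thus $N(t_0)=0$, and $V(t_0,\mb{x}_0)=0$.
\end{proof}

The excess energy and the radial momentum are
\[
E:=\int_{\RR^3}(T^{00}-\bar\rho),\qquad Q(t):=\int_{\RR^3}x^iT^{0i}.
\]
By Proposition \ref{prop:dod}, $T-\bar T$ is supported in $B_t$. Integrating
\eqref{eq:T} by parts, we find that $E$ is constant and
\begin{equation}\label{virial}
\int_{B_t}T^{00}=E+bR^3,\qquad Q'=\int_{B_t}T^{ii}-4\pi\bar pR^3 .
\end{equation}

In the rest frame of the fluid at a point, $T=\diag(\rho,p,p,p)$. Therefore
$T^{\mu\nu}\xi_\mu\xi_\nu\ge0$ for \emph{every} covector $\xi$, and in
particular $E+b\ge0$. Let $w(t)$ be a $C^1$ function with $w(\tau)=0$. Taking
$\xi=d(wx^i)$ and summing over $i$ gives
\[
w'^2|\mb{x}|^2T^{00}+2ww'x^iT^{0i}+w^2T^{ii}\ge0 .
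\]
We integrate this over $B_t$, using $|\mb{x}|\le R$ and \eqref{virial}:
\[
w'^2R^2(E+bR^3)+(w^2Q)'+4\pi\bar p\,w^2R^3\ge0 .
\]
Integration in time yields our basic inequality,
\begin{equation}\label{basic}
w(0)^2Q(0)\le\int_0^\tau\Big\{w'^2R^2(E+bR^3)+4\pi\bar p\,w^2R^3\Big\}\,dt .
\end{equation}

This involves only the data and $\tau$. It remains to choose $w$ and to
compare constants with the hypotheses of \cite[Theorem 2.1]{GT}, which are:
\begin{itemize}
\item[\bf(A1)] At fixed $p$, the energy density does not increase with $s$.
\item[\bf(A2)] At fixed $s$, the sound speed does not decrease with $p$.
\item[\bf(D1)] $\eb<1/3$.
\item[\bf(D2)] $E>0$.
\item[\bf(D3)] $s(0,\cdot)\ge\bar s$.
\item[\bf(D4)] $\displaystyle Q(0)>\frac{2\eb}{1-3\eb^2}\,J^{-1}$, where
$\displaystyle J:=\int_1^\infty\frac{dr}{r^2(E+br^3)}$.
\end{itemize}
We need {\bf(A2)} only to bound the constant $\bar p$. Along $s=\bar s$ the
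pressure decreases to zero as $n\downarrow0$, since otherwise
$(\rho/n)_n=p/n^2$ would make $\rho$ negative for small $n$. Hence
\[
\bar p=\int_0^{\bar n}\eta^2\rho_n\,dn\le\eb^2\bar\rho,
\qquad\mbox{that is,}\qquad 4\pi\bar p\le3\eb^2b .
\]
Now take $w=R^{-3}-R(\tau)^{-3}$, so that $w'=-3\eb R^{-4}$ and
$0\le w\le R^{-3}$. The integrand in \eqref{basic} is at most
$\eb^2(9ER^{-6}+12bR^{-3})$, which is positive for all $R\ge1$. Extending the
integral to $t=\infty$, we get
\[
\big(1-R(\tau)^{-3}\big)^2Q(0)\le\eb\big(\tfrac95E+6b\big)
\le\tfrac95\,\eb\,(E+4b).
\]
For $\tau=2/\eb$ the factor on the left is $(26/27)^2>9/10$. A solution can
therefore last until that time only if $Q(0)<2\eb(E+4b)$.

Finally, {\bf(D2)} gives $(E+4b)^2\le(E+br^3)(E+16br^{-3})$, and so
\[
(E+4b)^2J\le\int_1^\infty(Er^{-2}+16br^{-5})\,dr=E+4b .
\]
Thus $J^{-1}\ge E+4b$, and {\bf(D1)}, {\bf(D4)} force $Q(0)>2\eb(E+4b)$. This
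establishes the following theorem, which contains \cite[Theorem 2.1]{GT}.

\begin{theorem}\label{main}
Assume {\bf(A2)}. If the data satisfy
\begin{equation}\label{crit}
Q(0)\ge2\eb\Big(E+\frac{16\pi}{3}\bar\rho\Big),
\end{equation}
and in particular if they satisfy {\bf(D1)}, {\bf(D2)} and {\bf(D4)}, then
\eqref{eq:rf}, \eqref{data} has no $C^1$ solution on $[0,2/\eb]\times\RR^3$,
and hence no global one.
\end{theorem}

To see that \eqref{crit} can be met, fix smooth $n_0>0$ and $s_0$ consistent
with \eqref{data}, a number $a\in(0,1)$, and a smooth $\phi\ge0$, not
identically zero, with support in $(a,1)$. Let
\begin{equation}\label{ex}
U(0,\mb{x})=\Big(n_0,\ \lambda\phi(|\mb{x}|)\frac{\mb{x}}{|\mb{x}|},\ s_0\Big),
\qquad\lambda>0.
\end{equation}
The initial value $K$ of $\int(\rho+p)|\mb{u}|^2$ is a positive multiple of
$\lambda^2$, and
\begin{equation}\label{QK}
Q(0)\ge aK,\qquad E=K+O(1)\quad\mbox{as }\lambda\to\infty .
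\end{equation}
So \eqref{crit} holds for large $\lambda$ whenever $2\eb<a$. A different weight
covers all subluminal sound speeds, the range reached in \cite{DHR}, and does
not require {\bf(A2)}.

\begin{prop}
If $\eb<a<1$ and $\lambda$ is large, the data \eqref{ex} admit no global $C^1$
solution.
\end{prop}

\begin{proof}
Fix $\tau$ so large that $\theta:=1-R(\tau)^{-1}>\eb/a$. With
$w=R^{-1}-R(\tau)^{-1}$, inequality \eqref{basic} reads
$\theta^2Q(0)\le\theta\eb E+C$, where $C$ is independent of $\lambda$. For
large $\lambda$ this contradicts \eqref{QK}.
\end{proof}

\section{Euler-Maxwell in Spherical Symmetry}

Consider electrons of mass $m$ and charge $e$ moving through fixed ions of
constant density $\bar n>0$. The electrons have density $n>0$, velocity
$\mb{v}$, entropy $s$ and pressure $p=A(s)n^\gamma$, with $\gamma>1$ and $A$
smooth and positive. In spherical symmetry the magnetic field is radial and
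divergence-free, hence zero. With $\mb{E}$ the electric field, the
Euler-Maxwell equations become
\begin{equation}\label{eq:em}
\left\{\begin{array}{rclrcl}
\p_tn+\dv(n\mb{v})&=&0,&\p_ts+\mb{v}\cdot\nabla s&=&0,\\[2pt]
\p_t(nv^i)+\p_jS^{ij}&=&\frac{e\bar n}{m}E^i,\quad&
\p_t\mb{E}+4\pi en\mb{v}&=&0,
\end{array}\right.
\end{equation}
where
\[
S^{ij}=nv^iv^j+\frac pm\delta^{ij}
+\frac1{4\pi m}\Big(\frac12|\mb{E}|^2\delta^{ij}-E^iE^j\Big),
\]
subject to $\dv\mb{E}=4\pi e(n-\bar n)$. We take spherically symmetric data
with $(n,s,\mb{v})=(\bar n,\bar s,0)$ for $|\mb{x}|\ge1$ and
$\int(n-\bar n)=0$. By Gauss's law the initial field vanishes for
$|\mb{x}|\ge1$. Set
\[
\eb^2:=\frac{\gamma\bar p}{m\bar n},\qquad
\omega^2:=\frac{4\pi e^2\bar n}{m},\qquad
Q(t):=\frac1{4\pi}\int_{\RR^3}n\,\mb{x}\cdot\mb{v},
\]
and define $R$ and $B_t$ as before. (The formula for $\eb$ in \cite{GT} is this
one with $m=1$.)

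Parts (a) and (b) of \cite[Theorem 3.1]{GT} are standard local existence and
the reduction to \eqref{eq:em}, to which we have nothing to add. Parts (c) and
(d) are contained in the next statement. Its proof needs neither the conserved
energy, nor the oscillator equation for $\int Q\,dt$, nor the condition
$s\ge\bar s$ used there.

\begin{theorem}
Let $(n,s,\mb{v},\mb{E})$ be a $C^1$ solution of \eqref{eq:em} on
$[0,\tau]\times\RR^3$ with data as above. Then
\begin{itemize}
\item[\rm(a)] The solution equals $(\bar n,\bar s,0,0)$ outside $B_t$.
\item[\rm(b)] We have
\[
\big(1-R(\tau)^{-4}\big)^2Q(0)\le
\bar n\Big(\frac{19}{12}\eb+\frac{\omega^2}{20\eb}\Big).
\]
\end{itemize}
The life-span is therefore finite whenever $Q(0)$ exceeds the right side. For
any fixed initial density and entropy, this holds for a large enough outward
initial velocity.
\end{theorem}

\begin{proof}
(a) Freeze the coefficients of \eqref{eq:em} at the background. Define $q$ as
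before, and put $\mb{z}:=m\bar n\eb\,\mb{v}$ and
$V:=(q,\mb{z},s-\bar s,\mb{E})$. Since $\bar p_n=m\eb^2$, the expressions
\eqref{acoustic} are again $O(|V|)$ on compact sets, and so is $\p_t\mb{E}$.
The rest of the proof of Proposition \ref{prop:dod} is unchanged.

(b) By (a) and conservation of mass, $\int_{B_t}n=\frac{4\pi}{3}\bar nR^3$.
Integrating the momentum equation against $\mb{x}$ and completing the square in
$\mb{E}$, we find
\[
4\pi Q'=\int_{B_t}\Big\{n|\mb{v}|^2+\frac3m(p-\bar p)
+\frac{|\mb{E}+4\pi e\bar n\mb{x}|^2}{8\pi m}
-\frac{\omega^2\bar n}{2}|\mb{x}|^2\Big\}.
\]
Discard $p$ and the square containing $\mb{E}$, and use
$n|w\mb{v}+w'\mb{x}|^2\ge0$ and $\bar p/m\le\bar n\eb^2$. With
$w=R^{-4}-R(\tau)^{-4}$ this gives
\[
-(w^2Q)'\le\bar n\Big(\frac13w'^2R^5+\eb^2w^2R^3+\frac{\omega^2}{10}w^2R^5\Big)
\le\bar n\Big(\frac{19}{3}\eb^2R^{-5}+\frac{\omega^2}{10}R^{-3}\Big).
\]
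Integrating the left side over $[0,\tau]$ and the right side over $[0,\infty)$
proves (b).
\end{proof}

\begin{thebibliography}{9}

\bibitem{DHR} M.~M. Disconzi, V.~Hoang and M.~Radosz, \emph{Breakdown of smooth
solutions to the M\"uller-Israel-Stewart equations of relativistic viscous
fluids}, Lett. Math. Phys. \textbf{113} (2023); arXiv:2008.03841.

\bibitem{GT} Y.~Guo and A.~S. Tahvildar-Zadeh, \emph{Formation of singularities
in relativistic fluid dynamics and in spherically symmetric plasma dynamics},
Contemp. Math. \textbf{238} (1999), 151--161; arXiv:math/9807136.

\bibitem{MP} E.~Mitidieri and S.~I. Pohozaev, \emph{A priori estimates and
blow-up of solutions to nonlinear partial differential equations and
inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001).

\bibitem{PS} R.~Pan and J.~A. Smoller, \emph{Blowup of smooth solutions for
relativistic Euler equations}, Comm. Math. Phys. \textbf{262} (2006), 729--755;
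arXiv:gr-qc/0503080.

\bibitem{Se18} D.~Serre, \emph{Divergence-free positive symmetric tensors and
fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35}
(2018), 1209--1234; arXiv:1705.00331.

\bibitem{Se21} D.~Serre, \emph{Projective properties of divergence-free
symmetric tensors, and new dispersive estimates in gas dynamics},
arXiv:2108.00767.

\bibitem{S84} T.~C. Sideris, \emph{Formation of singularities in solutions to
nonlinear hyperbolic equations}, Arch. Rational Mech. Anal. \textbf{86} (1984),
369--381.

\bibitem{S85} T.~C. Sideris, \emph{Formation of singularities in
three-dimensional compressible fluids}, Comm. Math. Phys. \textbf{101} (1985),
475--485.

\end{thebibliography}

\end{document}
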